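\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eqdist}{\overset{(d)}{=}}

\title{A short proof of the limit theorem for\\ Brownian motions iterated \emph{ad libitum}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $W_n$ be the composition of $n$ independent two-sided Brownian motions. Curien and Konstantopoulos proved that the occupation measure of $W_n$ over $[0,1]$ converges in distribution, and that the limit has a compactly supported density which is H\"older continuous of every order less than $1/2$. We give a short self-contained proof. Once the order of composition is reversed, a bounded martingale provides the limit, and a second moment shows that it does not depend on the measure put on the time axis. The convergence of the finite dimensional marginals, which was the main step of the original argument, becomes a corollary.
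\end{abstract}

\noindent{\footnotesize \emph{AMS subject classifications.} Primary 60J65; secondary 60G57, 60J55.}

\section{Introduction}

Let $B,B_1,B_2,\ldots$ be independent two-sided Brownian motions: each is obtained by running two independent standard Brownian motions from $0$, one in each direction of time. The $n$th iterated Brownian motion is
\[
W_n := B_n\circ\cdots\circ B_2\circ B_1, \qquad W_0(t):=t .
\]
The process $W_2$ was studied by Burdzy \cite{Bur93}, and is related to Funaki's work \cite{Fun79} on fourth order parabolic equations. The paths of $W_n$ get rougher as $n$ grows and have no limit among continuous functions. Curien and Konstantopoulos \cite{CK14} discovered that their occupation measures do converge.

For a measure $\lambda$ on $\R$, write $\lambda f:=\int f\,\dd\lambda$ and $\widehat\lambda(\xi):=\int e^{\ii\xi x}\lambda(\dd x)$, and let $g_*\lambda$ be the image of $\lambda$ under a map $g$. The occupation measure of $W_n$ is
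\[
\mu_n := (W_n)_*\,\mathrm{Leb}_{[0,1]} .
\]
Measures are given the vague topology, for which the test functions are the set $C_K$ of continuous functions with compact support. On probability measures this is the same as the weak topology. The measures of mass at most one form a compact space, metrized by
\[
d(\lambda,\lambda'):=\sum_{k\ge1}2^{-k}\,|\lambda f_k-\lambda' f_k| ,
\]
where $(f_k)$ is a fixed sequence of smooth compactly supported functions which is dense in the unit ball of $(C_K,\|\cdot\|_\infty)$. The purpose of this note is to give a simpler proof of the main theorem of \cite{CK14}.

\begin{theorem}[\cite{CK14}]\label{main}
The sequence $(\mu_n)$ converges in distribution to a random probability measure $\mu_\infty$. Almost surely, $\mu_\infty$ has a density with respect to the Lebesgue measure which is compactly supported and H\"older continuous of every order $\alpha<1/2$.
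\end{theorem}

We also recover the second theorem of that paper. Throughout, $\rho$ is the signed exponential law
\[
\rho(\dd x):=e^{-2|x|}\,\dd x, \qquad \widehat\rho(\xi)=\frac{4}{4+\xi^2},
\]
whose role in this problem was first noticed by Turban \cite{Tur04}.

\begin{theorem}[\cite{CK14}]\label{fidi}
Conditionally on $\mu_\infty$, let $X_1,X_2,\ldots$ be i.i.d.\ with law $\mu_\infty$. If $x_1,\ldots,x_p$ are distinct and nonzero, then
\[
\big(W_n(x_1),\ldots,W_n(x_p)\big)\xrightarrow[n\to\infty]{(d)}(X_1,\ldots,X_p).
\]
Each $X_i$, and each $X_i-X_j$ with $i\ne j$, has law $\rho$.
\end{theorem}

In \cite{CK14}, Theorem \ref{fidi} comes first. For every $p$, the motion of $p$ points is shown to be a positive Harris recurrent Markov chain, by means of a petite set and a Lyapunov function. The convergence of $\mu_n$ is then deduced from a criterion for random measures, and the regularity of the limit from a Sobolev embedding and a theorem of Pitt \cite{Pit78}. Casse and Marckert \cite{CM16} later described the limiting marginals, taking their existence from \cite{CK14}, and treated reflected and stable processes as well. We know of no different approach to Theorem \ref{main} in the literature.

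Our observation is that the convergence only requires the law of a single increment $W_n(t)-W_n(s)$, which is given by scaling. We work with the backward composition
\[
V_n:=B_1\circ B_2\circ\cdots\circ B_n ,
\]
which for each $n$ has the same law as $W_n$. The measures $(V_n)_*\rho$ form a martingale, so they converge. Expanding a square then shows that $\rho$ can be replaced by any probability measure without atoms. No Markov chain theory is needed, and we use no result of \cite{CK14} or \cite{Pit78}. Apart from elementary facts on weak convergence, the tools are the martingale convergence theorem, Fourier inversion and Kolmogorov's continuity criterion.

Several ideas are borrowed. The martingale attached to a stationary measure of random maps goes back to Furstenberg \cite{Fur63}; see also Le Jan \cite{LJ87}. Deducing properties of a random composition from its two-point motion is a familiar device in random dynamics, see for instance \cite{DD25}. Kiss and Solecki \cite{KS20} used the backward order for Brownian motions, and proved that $V_n(J)$ has the same almost sure limit for all nondegenerate compact intervals $J\ni0$. From \cite{CK14} we keep the scaling relations, the formula for $E|\widehat\mu_\infty|^2$, and the idea of gaining regularity by applying one more Brownian motion. Lemma \ref{smoothing} is an instance of the moment method of Berman and Pitt \cite{Ber73,Pit78,GH80}, and we prove it in full.

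Section \ref{sec:two} contains the two-point computation. Theorem \ref{main} is proved in Section \ref{sec:occ} and Theorem \ref{fidi} in Section \ref{sec:fidi}. We end with two comments.

\section{One-point and two-point marginals}\label{sec:two}

Given $W_{n-1}$, the increment $W_n(t)-W_n(s)$ is a centered Gaussian variable with variance $|W_{n-1}(t)-W_{n-1}(s)|$. By induction on $n\geq1$,
\begin{equation}\label{scaling}
W_n(t)-W_n(s)\eqdist |t-s|^{2^{-n}}\,W_n(1), \qquad s,t\in\R .
\end{equation}

\begin{lemma}\label{onepoint}
\textup{(i)} If $X$ has law $\rho$ and is independent of $B$, then $B(X)$ has law $\rho$.

\textup{(ii)} If $s\neq t$, the law of $W_n(t)-W_n(s)$ converges weakly to $\rho$.
\end{lemma}

\begin{proof}
For (i), we compute
\[
E\big[e^{\ii\xi B(X)}\big]=\int_\R e^{-\xi^2|x|/2}\,e^{-2|x|}\,\dd x=\frac{4}{4+\xi^2}.
\]
For (ii), take $X$ of law $\rho$ independent of all the $B_i$. Then $W_n(X)$ has law $\rho$ by (i), and hence so does $Y_n:=|X|^{2^{-n}}W_n(1)$ by \eqref{scaling}. The right side of \eqref{scaling} equals $(|t-s|/|X|)^{2^{-n}}\,Y_n$, and the factor in front of $Y_n$ tends to $1$ almost surely.
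\end{proof}

The next statement will be used twice: with total mass $0$ for the convergence, and with total mass $1$ for the density.

\begin{proposition}\label{square}
Let $\sigma$ be a finite signed measure on $\R$ without atoms. For every $\xi\in\R$,
\[
E\bigg[\Big|\int e^{\ii\xi V_n(t)}\,\sigma(\dd t)\Big|^2\bigg]\xrightarrow[n\to\infty]{}\sigma(\R)^2\,\widehat\rho(\xi).
\]
\end{proposition}

\begin{proof}
The left side equals
\begin{equation}\label{double}
\iint E\big[e^{\ii\xi(W_n(t)-W_n(s))}\big]\,\sigma(\dd s)\,\sigma(\dd t).
\end{equation}
The integrand is bounded by $1$. By Lemma \ref{onepoint}(ii) it tends to $\widehat\rho(\xi)$ off the diagonal, and the diagonal is negligible for $|\sigma|\otimes|\sigma|$.
\end{proof}

\section{Occupation measure of the infinite iteration}\label{sec:occ}

\subsection{Existence of $\mu_\infty$}\label{sec:exist}

\begin{proposition}\label{exist}
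The measures $M_n:=(V_n)_*\rho$ converge almost surely to a random probability measure $\mu_\infty$. For every probability measure $\lambda$ without atoms, $(V_n)_*\lambda$ converges to $\mu_\infty$ in probability.
\end{proposition}

\begin{proof}
Let $f\in C_K$. Since $V_{n+1}=V_n\circ B_{n+1}$, Lemma \ref{onepoint}(i) gives
\[
E[M_{n+1}f\mid B_1,\ldots,B_n]=\rho(f\circ V_n)=M_nf .
\]
So $(M_nf)$ is a bounded martingale with mean $\rho f$. Taking $f=f_1,f_2,\ldots$, we see that $M_n$ converges almost surely to a measure $\mu_\infty$ of mass at most one. By bounded convergence, $E[\mu_\infty f]=\rho f$ for all $f\in C_K$. Letting $f\uparrow1$ yields $E[\mu_\infty(\R)]=1$, so $\mu_\infty(\R)=1$ almost surely.

Now let $\sigma:=\lambda-\rho$, which has no atoms and total mass $0$. By Fourier inversion, $f_k(x)=\int h_k(\xi)e^{\ii\xi x}\dd\xi$ with $h_k$ integrable. Therefore
\begin{equation}\label{forget}
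E\big|((V_n)_*\lambda)f_k-M_nf_k\big|\le\int|h_k(\xi)|\;E\Big|\int e^{\ii\xi V_n(t)}\sigma(\dd t)\Big|\,\dd\xi ,
\end{equation}
which tends to $0$ by Proposition \ref{square} and dominated convergence. Hence $E[d((V_n)_*\lambda,M_n)]\to0$.
\end{proof}

Since $\mu_n$ has the same law as $(V_n)_*\mathrm{Leb}_{[0,1]}$, this proves that $\mu_n\to\mu_\infty$ in distribution.

Let $M'_n$ and $\mu'_\infty$ be built in the same way from $B_2,B_3,\ldots$ Then $\mu_\infty'$ is a copy of $\mu_\infty$ independent of $B_1$. We have $M_{n+1}=(B_1)_*M'_n$, and taking the image under a continuous map preserves weak convergence. Thus
\begin{equation}\label{fixed}
\mu_\infty=(B_1)_*\mu'_\infty\qquad\text{almost surely}.
\end{equation}

\subsection{Support of $\mu_\infty$}\label{sec:supp}

\begin{proposition}\label{support}
The support of $\mu_\infty$ is almost surely compact.
\end{proposition}

\begin{proof}
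Let $R_n:=\max_{[0,1]}|W_n|$ and $c:=E[\max_{[-1,1]}|B|]<\infty$. Since $R_{n+1}\le\max_{[-R_n,R_n]}|B_{n+1}|$, scaling and Jensen's inequality give $E[R_{n+1}]\le c\sqrt{E[R_n]}$. As $R_0=1$, we get $E[R_n]\le C:=\max(1,c^2)$ for all $n$. The set $F_r$ of measures carried by $[-r,r]$ is closed, so by the portmanteau theorem and Markov's inequality,
\[
P(\mu_\infty\in F_r)\ge\limsup_{n\to\infty}P(\mu_n\in F_r)\ge 1-C/r .
\]
Let $r\to\infty$.
\end{proof}

\subsection{Density of $\mu_\infty$}

For a probability measure $\nu$ and $0<\beta<1/2$, set
\[
\psi_\nu(\eta):=\sup_{s\in\R}\int e^{-\eta^2|t-s|/2}\,\nu(\dd t),
\qquad
K_\beta(\nu):=\int_\R(1+|\eta|)^{2\beta}\,\psi_\nu(\eta)\,\dd\eta .
\]
We check that $K_\beta(\mu_\infty)$ is finite, and then that the finiteness of $K_\beta(\nu)$ makes $B_*\nu$ regular. Equation \eqref{fixed} links the two steps.

\subsubsection{A Fourier estimate}

\begin{lemma}\label{Kfinite}
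For $0<\beta<1/2$ we have $E[K_\beta(\mu_\infty)]<\infty$.
\end{lemma}

\begin{proof}
Fix $\gamma\in(\beta+\frac12,1)$. Proposition \ref{square} with $\sigma=\rho$ and bounded convergence give $E|\widehat\mu_\infty(\xi)|^2=4/(4+\xi^2)$. In particular,
\[
E|\widehat\mu_\infty(\xi)|\le\min(1,2/|\xi|)\le(2/|\xi|)^\gamma .
\]
Inserting $u=\eta^2(t-s)/2$ in the identity $e^{-|u|}=\int e^{\ii uz}\frac{\dd z}{\pi(1+z^2)}$ and integrating in $t$, we obtain
\[
\psi_{\mu_\infty}(\eta)\le\int_\R\big|\widehat\mu_\infty(\eta^2z/2)\big|\,\frac{\dd z}{\pi(1+z^2)} .
\]
Since $\gamma<1$, taking expectations gives $E[\psi_{\mu_\infty}(\eta)]\le C_\gamma|\eta|^{-2\gamma}$ with $C_\gamma<\infty$. This suffices, because $\psi_{\mu_\infty}\le1$ and $2\gamma-2\beta>1$.
\end{proof}

\subsubsection{H\"older continuity}

We recall Kolmogorov's criterion \cite[Theorem I.2.1]{RY99}. If a real process $(L_a)_{a\in\R}$ satisfies $E|L_a-L_b|^p\le C|a-b|^{1+\delta}$ for some $p\geq1$ and $\delta>0$, then it has a modification which is locally H\"older continuous of every order less than $\delta/p$.

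\begin{lemma}\label{smoothing}
Let $\nu$ be a deterministic probability measure with compact support, such that $K_\beta(\nu)<\infty$ for all $0<\beta<1/2$. Then, almost surely, $m:=B_*\nu$ has a compactly supported density which is H\"older continuous of every order less than $1/2$.
\end{lemma}

\begin{proof}
For any $r$, the process $B(\cdot-r)-B(-r)$ is a Brownian motion. Translations affect neither the hypothesis nor the conclusion, so we may assume that $\nu$ is carried by $[0,\infty)$. Fix $0<\beta<1/2$ and an even integer $p\geq2$. Put $w(\xi):=(1+|\xi|)^\beta$ and
\[
Q(\xi_1,\ldots,\xi_p):=E\Big[\prod_{j=1}^p\widehat m(\xi_j)\Big]
=\int E\big[e^{\ii\sum_j\xi_jB(t_j)}\big]\,\nu(\dd t_1)\cdots\nu(\dd t_p).
\]
The last integrand is positive, being a centered Gaussian characteristic function. We claim that
\begin{equation}\label{moment}
\int_{\R^p}Q(\xi_1,\ldots,\xi_p)\prod_{j=1}^p w(\xi_j)\,\dd\xi_j\le p!\,K_\beta(\nu)^p .
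\end{equation}
By symmetry, at the cost of a factor $p!$, we may restrict the times to $0=:t_0\le t_1\le\cdots\le t_p$. Let $\eta_j:=\xi_j+\cdots+\xi_p$ and $\eta_{p+1}:=0$. By independence of the increments,
\[
E\big[e^{\ii\sum_j\xi_jB(t_j)}\big]=\prod_{j=1}^p e^{-\eta_j^2(t_j-t_{j-1})/2}.
\]
Integrating successively in $t_p,\ldots,t_1$ gives at most $\prod_j\psi_\nu(\eta_j)$. Moreover $w(\xi_j)\le w(\eta_j)w(\eta_{j+1})$, so $\prod_jw(\xi_j)\le\prod_jw(\eta_j)^2$. The change of variables $(\xi_j)\mapsto(\eta_j)$ has Jacobian $1$, and \eqref{moment} follows.

We now invert the Fourier transform. The variables
\[
L^k_a:=\frac1{2\pi}\int_{-k}^ke^{-\ii\xi a}\,\widehat m(\xi)\,\dd\xi,\qquad a\in\R,\ k\geq1,
\]
are real. Expanding $p$th powers as $p$-fold integrals, and using the bound $|e^{-\ii\xi a}-e^{-\ii\xi b}|\le2|a-b|^\beta w(\xi)$, we find for $l>k$
\[
E\big[(L^l_a-L^k_a)^p\big]\le\int_{\{\min_j|\xi_j|\ge k\}}Q,
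\qquad
E\big[(L^k_a-L^k_b)^p\big]\le p!\,K_\beta(\nu)^p\,|a-b|^{\beta p}.
\]
Since $Q$ is integrable, the first bound shows that $L^k_a$ converges in $\mathbb L^p$, uniformly in $a$, to some $L_a$. The limit satisfies the second bound, for all $\beta$ and $p$. Apply Kolmogorov's criterion along sequences $\beta\uparrow1/2$ and $p\to\infty$. As continuous modifications agree almost surely, we may take $L$ to be locally H\"older continuous of every order less than $1/2$.

Let $f$ be smooth with compact support. As $k\to\infty$, the integral $\int f(a)L^k_a\,\dd a$ tends to $mf$ by Fourier inversion, and to $\int f(a)L_a\,\dd a$ in $\mathbb L^p$. These two limits are thus almost surely equal. Countably many such $f$ determine a locally finite signed measure, so $m(\dd a)=L_a\,\dd a$ almost surely. Finally, $L$ vanishes outside the compact set $B(\operatorname{supp}\nu)$, so its H\"older continuity is global.
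\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The convergence was proved in Section \ref{sec:exist}. By Proposition \ref{support}, Lemma \ref{Kfinite} and the monotonicity of $K_\beta$ in $\beta$, the measure $\mu'_\infty$ almost surely satisfies the hypotheses of Lemma \ref{smoothing}. It is independent of $B_1$, so we may apply that lemma conditionally on $\mu'_\infty$ and conclude by \eqref{fixed}. (The event in question is measurable: by the Arzel\`a--Ascoli theorem, the probability measures with a compactly supported $\alpha$-H\"older density form a $\sigma$-compact set.)
\end{proof}

\section{Finite dimensional marginals}\label{sec:fidi}

\begin{proof}[Proof of Theorem \ref{fidi}]
Fix $g_1,\ldots,g_p\in C_K$. We claim that for every integrable function $h$ on $\R^p$,
\begin{equation}\label{box}
E\bigg[\int_{\R^p}h(y)\prod_{i=1}^pg_i(V_n(y_i))\,\dd y\bigg]\xrightarrow[n\to\infty]{}E\Big[\prod_{i=1}^p\mu_\infty g_i\Big]\int_{\R^p}h(y)\,\dd y .
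\end{equation}
If $h$ is the indicator of a box, the integral on the left factorizes, and \eqref{box} follows from Proposition \ref{exist} applied to the uniform laws on the sides of the box. Both sides are linear in $h$ and bounded by $\|h\|_1\prod_i\|g_i\|_\infty$, so the general case follows by density.

Take for $h$ the density of the nondegenerate Gaussian vector $(B(x_i))_{i\le p}$. Since $V_{n+1}=V_n\circ B_{n+1}$ has the law of $W_{n+1}$, \eqref{box} reads
\[
E\Big[\prod_{i=1}^pg_i(W_{n+1}(x_i))\Big]\xrightarrow[n\to\infty]{}E\Big[\prod_{i=1}^pg_i(X_i)\Big].
\]
Such products span a uniformly dense subspace of $C_K(\R^p)$, and the limit is a probability law, so we have convergence in distribution. The laws of $X_i$ and $X_i-X_j$ are given by Lemma \ref{onepoint}(ii), as $W_n(0)=0$.
\end{proof}

\section{Comments}

\paragraph{Almost sure convergence.}
In the backward order, the occupation measures over $[0,1]$ even converge almost surely. Indeed, for $u\neq0$ and $n\geq1$,
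\[
\phi_n(u):=E\big[e^{\ii\xi W_n(u)}\big]=E\Big[\exp\Big(-\tfrac12\xi^2\,|u|^{2^{1-n}}\,|W_{n-1}(1)|\Big)\Big].
\]
The map $v\mapsto\exp(-Ae^v)$ is $e^{-1}$-Lipschitz for every $A\ge0$, so $|\phi_n(u)-\phi_n(1)|\le2^{-n}\big|\log|u|\big|$. For $\sigma=\mathrm{Leb}_{[0,1]}-\rho$ we may subtract the constant $\phi_n(1)$ from the integrand of \eqref{double}, which shows that \eqref{double} is $O(2^{-n})$ uniformly in $\xi$. For each $k$, the bound \eqref{forget} is then summable in $n$, and $(V_n)_*\mathrm{Leb}_{[0,1]}\to\mu_\infty$ almost surely.

\paragraph{Fractional Brownian motion.}
It was suggested in \cite{CK14} that the marginals should still converge when the $B_i$ are fractional Brownian motions of index $H\in(0,1)$. Our argument confirms this. Equation \eqref{scaling} holds with the exponent $H^n$. Take for $\rho$ the law of $\mathcal N_0\prod_{i\ge1}|\mathcal N_i|^{H^i}$, where the $\mathcal N_i$ are independent standard Gaussian variables. The product converges to a nonzero limit because $\log|\mathcal N_1|$ is integrable. This law has no atoms, and it satisfies Lemma \ref{onepoint}(i) because $B(X)\eqdist|X|^H\mathcal N$ for an independent standard Gaussian $\mathcal N$. The rest of Section \ref{sec:two}, and Sections \ref{sec:exist}, \ref{sec:supp} and \ref{sec:fidi}, then apply with $x^H$ in place of $\sqrt x$. Hence Theorem \ref{fidi} holds with this $\rho$, and $\mu_n$ converges in distribution to a compactly supported random probability measure. Lemma \ref{smoothing} uses independent increments, and we make no claim here about the density in the fractional case.

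\begin{thebibliography}{Fun79}

\bibitem[Ber73]{Ber73}
S.~M. Berman.
Local nondeterminism and local times of Gaussian processes.
\emph{Indiana Univ. Math. J.} 23 (1973/74), 69--94.

\bibitem[Bur93]{Bur93}
K.~Burdzy.
Some path properties of iterated Brownian motion.
In \emph{Seminar on Stochastic Processes, 1992}, 67--87. Birkh\"auser, 1993.

\bibitem[CK14]{CK14}
N.~Curien and T.~Konstantopoulos.
Iterating Brownian motions, \emph{ad libitum}.
\emph{J. Theoret. Probab.} 27 (2014), 433--448. arXiv:1112.3776.

\bibitem[CM16]{CM16}
J.~Casse and J.-F. Marckert.
Processes iterated \emph{ad libitum}.
\emph{Stochastic Process. Appl.} 126 (2016), 3353--3376.

\bibitem[DD25]{DD25}
J.~DeWitt and D.~Dolgopyat.
On equivalence of quenched and annealed statistical properties for conservative IID random dynamical systems.
arXiv:2509.04740, 2025.

\bibitem[Fun79]{Fun79}
T.~Funaki.
Probabilistic construction of the solution of some higher order parabolic differential equation.
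\emph{Proc. Japan Acad. Ser. A Math. Sci.} 55 (1979), 176--179.

\bibitem[Fur63]{Fur63}
H.~Furstenberg.
Noncommuting random products.
\emph{Trans. Amer. Math. Soc.} 108 (1963), 377--428.

\bibitem[GH80]{GH80}
D.~Geman and J.~Horowitz.
Occupation densities.
\emph{Ann. Probab.} 8 (1980), 1--67.

\bibitem[KS20]{KS20}
V.~Kiss and S.~Solecki.
Random continuum and Brownian motion.
arXiv:2004.01367, 2020.

\bibitem[LJ87]{LJ87}
Y.~Le~Jan.
\'Equilibre statistique pour les produits de diff\'eomorphismes al\'eatoires ind\'ependants.
\emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 23 (1987), 111--120.

\bibitem[Pit78]{Pit78}
L.~D. Pitt.
Local times for Gaussian vector fields.
\emph{Indiana Univ. Math. J.} 27 (1978), 309--330.

\bibitem[RY99]{RY99}
D.~Revuz and M.~Yor.
\emph{Continuous Martingales and Brownian Motion}, third edition. Springer, 1999.

\bibitem[Tur04]{Tur04}
L.~Turban.
Iterated random walk.
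\emph{Europhys. Lett.} 65 (2004), 627--632.

\end{thebibliography}

\end{document}
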